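\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ok}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bs}{\mathbf{s}}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{def1}[lemma]{Definition}
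\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[The main conjecture for Jacobians of graphs]{The non-commutative Iwasawa main conjecture for Jacobians of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a prime $p$ and a voltage cover of a finite connected graph with profinite group $G$. For uniform $G$, Kleine and M\"uller proved a main conjecture for the Iwasawa module of Picard groups, and one inclusion for the Iwasawa module $J_\infty$ of Jacobians. We prove an equality for $J_\infty$ and every $G$, finite or infinite. The Fitting invariant of $J_\infty$ is the product of the $p$-adic $L$-function with an Alexander ideal of $G$, plus an explicit term at the trivial character.

For powerful pro-$p$ groups we compute the Alexander ideal at every irreducible character. We also classify the uniform groups for which the Fitting invariant is principal, and those for which the commutative formula remains true. Finally, we extend the method to branched covers.
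\end{abstract}

\maketitle

\section{Introduction}
Iwasawa theory encodes the arithmetic of an infinite tower of number fields in one module over the completed group ring of the tower \cite{iwasawa}. A main conjecture expresses an invariant of this module through special values of $L$-functions. In the theorem of Mazur and Wiles \cite{mazur-wiles} the invariant is the characteristic ideal. The Fitting ideal is a finer invariant, and Nickel \cite{nickel-definition,nickel} has extended it to non-commutative group rings.

In the analogous theory for graphs, the class group is replaced by the \emph{Jacobian}, a finite abelian group whose order is the number of spanning trees. Valli\`eres \cite{vallieres} studied its growth in $\Z_p$-towers by means of Artin--Ihara $L$-functions, and Gonet \cite{gonet} introduced the corresponding Iwasawa module. Towers with group $\Z_p^d$ were treated in \cite{dubose-vallieres} and \cite{KM1}.

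We consider a finite connected graph $X$ and a voltage assignment $\alpha$ with values in a profinite group $G$. Each open normal subgroup $U\subseteq G$ gives a cover $X_U/X$ with group $G/U$, and \emph{we assume throughout that all the $X_U$ are connected}. Let $\Pic_\infty$ and $J_\infty$ be the projective limits of their Picard groups and Jacobians, with coefficients in $\Z_p$. These are modules over $\Lambda=\Z_p\llbracket G\rrbracket$. Their Fitting invariants are ideals of a commutative ring $I(\Lambda)$, whose elements have one component for each irreducible Artin character $\chi$ of $G$. The $p$-adic $L$-function is the reduced norm $\theta\in I(\Lambda)$ of the Laplacian. Its $\chi$-component is the value $h(\chi,1)$ of the algebraic part of the Artin--Ihara $L$-function (see Section~\ref{sec:background}).

For a uniform pro-$p$ group $G$, Kleine and M\"uller \cite[Theorem~1.1]{KM} proved that
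\begin{equation}\label{eq:pic}
\Fitt_\Lambda(\Pic_\infty)=\theta\, I(\Lambda).
\end{equation}
For the Jacobians they obtained the inclusion
\begin{equation}\label{eq:inclusion}
\Nrd(g-1)\Fitt_\Lambda(J_\infty)\subseteq \theta\, I(\Lambda)\qquad (g\in G),
\end{equation}
see \cite[Section~6]{KM}. As far as we know, equalities for the Jacobians have been available only for abelian $G$. In that case Kataoka \cite{kataoka} computed the Fitting ideal for infinite covers. For finite covers he computed its image modulo the norm element, and he left the ideal itself as a problem that seemed out of reach \cite[Section~1.1]{kataoka}. More recently, Gambheera \cite{gambheera} computed Fitting ideals of Picard modules of abelian branched covers.

Our first result is a main conjecture for the Jacobians with no hypothesis on $G$. In Section~\ref{sec:alexander} we define an $I(\Lambda)$-module $\A(G)$, the \emph{Alexander ideal} of $G$. It is generated by determinants of the kind which define twisted Alexander polynomials, and it depends on neither $X$ nor $\alpha$. Let $\kappa(X)$ be the number of spanning trees of $X$, and let $e$ be the idempotent of the trivial character. Let $a(G)$ be the order of the maximal abelian pro-$p$ quotient of $G$, with $a(G)=0$ if this quotient is infinite.

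\begin{thm}\label{thm:main}
Let $G$ be any profinite group, finite or infinite. Then \eqref{eq:pic} holds, and
\[ \Fitt_\Lambda(J_\infty)=\theta\,\A(G)\;\oplus\;\kappa(X)\,a(G)\,\Z_p\, e. \]
\end{thm}

For finite abelian $G$ this solves Kataoka's problem, with an explicit list of generators (Corollary~\ref{cor:abelian}). The second summand also occurs in infinite towers, for instance when $G$ is open in $\mathrm{SL}_r(\Z_p)$. In that case $\Fitt_\Lambda(J_\infty)$ is not even contained in $\theta\,I(\Lambda)$.

Our second result evaluates the Alexander ideal. It applies to all powerful pro-$p$ groups, and hence to every tower considered in \cite{KM} and to each of its finite layers.

\begin{thm}\label{thm:powerful}
Let $G$ be a powerful pro-$p$ group whose minimal number of topological generators is $d$. Let $\chi\neq 1$ be an irreducible Artin character, and let $\zeta$ be a root of unity whose order is the exponent of $G/\ker\chi$. Then the $\chi$-components of the elements of $\Fitt_\Lambda(J_\infty)$ generate the ideal
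\[ h(\chi,1)\,(\zeta-1)^{(d-2)\chi(1)}\,\Z_p[\zeta]. \]
\end{thm}

For $G=\Z_p^d$ with $d\ge2$, Kataoka's work gives
\begin{equation}\label{eq:commutative}
\Fitt_\Lambda(J_\infty)=\theta\,\Fitt_\Lambda(\Z_p)^{d-2}.
\end{equation}
We will see that the $\chi$-components of $\Fitt_\Lambda(\Z_p)$ generate $(\zeta-1)^{\chi(1)}\Z_p[\zeta]$. So Theorem~\ref{thm:powerful} says that \eqref{eq:commutative} holds at each non-trivial character of a powerful group. One might hope that \eqref{eq:commutative} holds over $I(\Lambda)$, or that $\Fitt_\Lambda(J_\infty)$ has a single generator as in \eqref{eq:pic}. Our third result decides both questions for uniform groups.

\begin{thm}\label{thm:uniform}
Let $G$ be uniform of dimension $d\ge1$.
\begin{enumerate}
\item[(a)] The ideal $\Fitt_\Lambda(J_\infty)$ is principal if and only if $d\le 2$.
\item[(b)] Let $d\ge 2$. Then \eqref{eq:commutative} holds if and only if $G$ is abelian, or $G$ is nilpotent and $d=3$.
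\item[(c)] We have $\Fitt_\Lambda(J_\infty)=\theta\,I(\Lambda)$ if and only if $G\cong\Z_p^2$.
\end{enumerate}
\end{thm}

The plan of separating an $L$-factor from a purely algebraic factor comes from Kataoka's theory of shifts of Fitting invariants \cite{kataoka-shift,kataoka}, which also has a non-commutative version. Here $\A(G)$ plays the part of the first shift of $\Z_p$. Since $\Lambda$ need not be an order, or even noetherian, we work directly with matrices, using a determinant borrowed from Wada \cite{wada}. The term at the trivial character comes from the symmetry of the Laplacian. Theorem~\ref{thm:powerful} rests on the existence of a lattice on which $G$ acts trivially modulo $\zeta-1$. Our construction of this lattice is modelled on Lazard's filtration (see \cite[Chapter~7]{dixon}) and on the norms of Schneider and Teitelbaum \cite{ST}.

\medskip
The article is arranged as follows. Section~\ref{sec:background} fixes the notation and proves two lemmas on Fitting invariants. We introduce the Alexander ideal in Section~\ref{sec:alexander}. Theorems~\ref{thm:main}, \ref{thm:powerful} and~\ref{thm:uniform} are proved in Sections~\ref{sec:main}, \ref{sec:powerful} and~\ref{sec:uniform}. In Section~\ref{sec:branched} we extend \eqref{eq:pic}, and with it Gambheera's theorem, to non-abelian branched covers. There we also treat the Jacobians of all branched covers with uniform group. Section~\ref{sec:examples} contains examples.

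\section{Background}\label{sec:background}
\subsection{Group rings and reduced norms}
Let $G$ be a topologically finitely generated profinite group. Modules are left modules, and elements of $\Lambda^n$ are rows. Let $\epsilon\colon\Lambda\to\Z_p$ be the augmentation and $\I$ its kernel. If $g_1,\dots,g_n$ generate $G$ topologically, then the $g_i-1$ generate $\I$ both as a left and as a right ideal. The group $\I/\I^2$ is the maximal abelian pro-$p$ quotient of $G$.

Let $\Irr(G)$ be the set of characters of irreducible $\overline{\Q}_p$-representations of $G$ with open kernel, and let $\rho_\chi$ be a representation with character $\chi$. We apply $\rho_\chi$ to matrices entry by entry. For a square matrix $B$ over $\Lambda$, or more generally over $\Q_p\llbracket G\rrbracket=\varprojlim_U\Q_p[G/U]$, the \emph{reduced norm} is
\[ \Nrd(B)=(\det\rho_\chi(B))_\chi\in\mathcal{Z}:=\prod_{\chi\in\Irr(G)}\overline{\Q}_p. \]
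The element $e\in\mathcal Z$ has component $1$ at the trivial character and $0$ elsewhere.

Let $I(\Z_p[G/U])$ be the ring generated by the centre of $\Z_p[G/U]$ and the reduced norms of all square matrices over $\Z_p[G/U]$. Following \cite[Section~5]{KM} we put $I(\Lambda)=\varprojlim_U I(\Z_p[G/U])\subseteq\mathcal Z$. If $\rho_\chi$ is defined over a finite extension of $\Q_p$, then the $\chi$-components of $I(\Lambda)$ are integers of that field. If $G/H$ is an abelian quotient, then restriction to the characters of $G/H$ is a surjective ring homomorphism
\begin{equation}\label{eq:restriction}
I(\Lambda)\longrightarrow\Z_p\llbracket G/H\rrbracket,
\end{equation}
which takes reduced norms to determinants.

\subsection{Voltage covers and their $L$-values}
The graph $X$ may have loops and multiple edges. Let $v_1,\dots,v_m$ be its vertices and $S$ its set of edges. We orient each $s\in S$, and write $o(s)$ and $t(s)$ for its origin and terminus. A voltage assignment is a map $\alpha\colon S\to G$. The graph $X_U$ has vertices $(v_i,g)$ with $g\in G/U$. For each $s\in S$ and $g\in G/U$ it has an edge joining $(o(s),g)$ and $(t(s),g\alpha(s))$. Every finite Galois cover of connected graphs is of this form. Since the $X_U$ are connected, the $\alpha(s)$ generate $G$ topologically.

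The divisors on $X_U$ with coefficients in $\Z_p$ form a free $\Z_p[G/U]$-module with basis $v_i=(v_i,1)$. The principal divisors are generated by
\[ p_i=\sum_{o(s)=v_i}\bigl(v_i-\alpha(s)t(s)\bigr)+\sum_{t(s)=v_i}\bigl(v_i-\alpha(s)^{-1}o(s)\bigr),\qquad 1\le i\le m. \]
The quotient is $\Pic(X_U)$, and $J(X_U)$ is its subgroup of classes of degree zero. Let $\Delta$ be the matrix over $\Lambda$ with rows $p_i$, and put $\Div^0_\Lambda=\{x\in\Lambda^m\mid\sum_i x_i\in\I\}$. Projective limits of compact modules are exact, so
\[ \Pic_\infty=\Lambda^m/\Lambda^m\Delta,\qquad J_\infty=\Div^0_\Lambda/\Lambda^m\Delta. \]
Each edge contributes two terms to the sum of the $p_i$, which gives
\begin{equation}\label{eq:sum}
p_1+\dots+p_m=\sum_{s\in S}\bigl(1-\alpha(s)^{-1}\bigr)\bigl(o(s)-\alpha(s)t(s)\bigr)\in\I\cdot\Div^0_\Lambda.
\end{equation}

We have $\Delta=D-A_\alpha$, where $D$ is the degree matrix and $A_\alpha$ the voltage adjacency matrix. (In \cite{KM} the $p_i$ are written as columns, whence the notation $D-A_\alpha^t$ there.) Up to a power of $1-u^2$, the inverse of the Artin--Ihara $L$-function of $\chi$ is
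\[ h(\chi,u)=\det\bigl(1-\rho_\chi(A_\alpha)u+(\rho_\chi(D)-1)u^2\bigr), \]
see \cite[Section~4]{KM}. Thus $\theta:=\Nrd(\Delta)$ has components $\theta_\chi=h(\chi,1)$. As $X_U$ is connected, $\Q_p\otimes\Pic(X_U)$ is the trivial representation $\Q_p$. Hence $\theta_\chi=0$ if and only if $\chi=1$.

\subsection{Fitting invariants}
A \emph{generating column} of a $\Lambda$-module $M$ is a finite column $\bx$ whose entries generate $M$. A \emph{relation} of $\bx$ is a row $r$ over $\Lambda$ with $r\bx=0$.

\begin{def1}
Let $M$ be finitely generated. Then $\Fitt_\Lambda(M)$ is the ideal of $I(\Lambda)$ generated by the $\Nrd(B)$, where $B$ runs over the square matrices with $B\bx=0$ for some generating column $\bx$ of $M$.
\end{def1}

If $M$ is finitely presented, then these $B$ are exactly the $b\times b$ submatrices of the presentations $\Lambda^a\to\Lambda^b\twoheadrightarrow M$. So this is the definition of \cite[Section~5]{KM}, and for finite $G$ it is the maximal Fitting invariant of \cite{nickel}. The following standard argument allows us to fix the generators, up to appending zeros.

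\begin{lemma}\label{lem:exchange}
Let $\bx$ and $\bx'$ be generating columns of $M$. There is an invertible matrix $E$ over $\Lambda$ with $\Nrd(E)=1$ and $E\binom{\bx}{0}=\binom{0}{\bx'}$. Consequently, $\Fitt_\Lambda(M)$ is generated by the $\Nrd(B)$ with $B\binom{\bx}{0}=0$, where $\bx$ is fixed and the number of zeros is arbitrary.
\end{lemma}
\begin{proof}
Write $\bx'=P\bx$ and $\bx=Q\bx'$, and take
\[ E=\begin{pmatrix}1&-Q\\0&1\end{pmatrix}\begin{pmatrix}1&0\\P&1\end{pmatrix}. \]
If $B'\bx'=0$, then $B=\diag(1,B')E$ annihilates $\binom{\bx}{0}$, and $\Nrd(B)=\Nrd(B')$.
\end{proof}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] Let $K\subseteq\Lambda^n$ be a submodule, and let $\Phi$ be an $n\times n$ matrix over $\Q_p\llbracket G\rrbracket$ with $K\Phi\subseteq\Lambda^n$. Then
\[ \Fitt_\Lambda(\Lambda^n/K\Phi)=\Nrd(\Phi)\Fitt_\Lambda(\Lambda^n/K). \]
\item[(b)] The image of $\Fitt_\Lambda(M)$ under \eqref{eq:restriction} is the classical Fitting ideal of the module $M_H=\Z_p\llbracket G/H\rrbracket\otimes_\Lambda M$.
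\end{enumerate}
\end{lemma}
\begin{proof}
(a) The square matrices with rows in $K\Phi\oplus\Lambda^j$ are the products $B\diag(\Phi,1)$, where $B$ has rows in $K\oplus\Lambda^j$. Now apply Lemma~\ref{lem:exchange}.

(b) A generating column $\bx$ of $M$ gives one of $M_H$, and the relations of the latter are the images of the relations of $\bx$.
\end{proof}

\section{The Alexander ideal of a profinite group}\label{sec:alexander}
An \emph{Alexander pair} $(F,\bb)$ consists of a generating column $\bb=(b_1,\dots,b_n)^t$ of $\I$, with $n\ge1$, and an $(n-1)\times n$ matrix $F$ over $\Lambda$ such that $F\bb=0$.

Let $\chi\ne1$ and $\rho=\rho_\chi$. A vector in the kernel of $\rho(\bb)$ is $G$-invariant, hence zero. So $\rho(\bb)$ has a left inverse $c$ over $\overline{\Q}_p$, and it can be completed to an invertible matrix $(W\mid\rho(\bb))$. Since
\[ \begin{pmatrix}\rho(F)\\c\end{pmatrix}(W\mid\rho(\bb))=\begin{pmatrix}\rho(F)W&0\\cW&1\end{pmatrix}, \]
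the number
\begin{equation}\label{eq:w}
w_\chi(F,\bb):=\det\begin{pmatrix}\rho(F)\\c\end{pmatrix}=\frac{\det(\rho(F)W)}{\det(W\mid\rho(\bb))}
\end{equation}
depends on neither $c$ nor $W$. We put $w_1(F,\bb)=0$, and obtain $w(F,\bb)\in(1-e)\mathcal Z$.

\begin{def1}
The \emph{Alexander ideal} $\A(G)$ is the $I(\Lambda)$-submodule of $(1-e)\mathcal Z$ generated by the $w(F,\bb)$ for all Alexander pairs.
\end{def1}

Let $F^{(i)}$ be $F$ without its $i$-th column. If $\rho(b_i)$ is invertible, then we can take $c=(0,\dots,\rho(b_i)^{-1},\dots,0)$ and find
\begin{equation}\label{eq:wada}
w_\chi(F,\bb)=(-1)^{(n-i)\chi(1)}\,\frac{\det\rho(F^{(i)})}{\det\rho(b_i)}.
\end{equation}
For instance, the Fox derivatives of $n-1$ relations between generators $g_1,\dots,g_n$ of $G$ form an Alexander pair with $b_i=g_i-1$. In this case \eqref{eq:wada} is the quotient by which Wada \cite{wada} defines twisted Alexander polynomials.

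\begin{lemma}\label{lem:fixb}
Fix a generating column $\bb$ of $\I$. Then $\A(G)$ is generated by the elements $w\bigl(F,\binom{\bb}{0}\bigr)$, with any number of zeros.
\end{lemma}
\begin{proof}
Let $(F',\bb')$ be an Alexander pair, choose $E$ with $E\binom{\bb}{0}=\binom{0}{\bb'}$ as in Lemma~\ref{lem:exchange}, and put $F=\diag(1,F')E$. If $c$ is a left inverse of $\rho(\bb')$, then $(0\mid c)\rho(E)$ is a left inverse of $\rho\binom{\bb}{0}$. Hence $w\bigl(F,\binom{\bb}{0}\bigr)=w(F',\bb')$.
\end{proof}

In the next proposition $\Delta$ need not be a Laplacian.

\begin{prop}\label{prop:key}
Let $\Delta$ be any $m\times m$ matrix whose rows lie in $\Div^0_\Lambda$, and let $M=\Div^0_\Lambda/\Lambda^m\Delta$. Then
\[ (1-e)\Fitt_\Lambda(M)=\Nrd(\Delta)\,\A(G). \]
\end{prop}
\begin{proof}
We replace the last coordinate of $\Lambda^m$ by the sum of all coordinates. This does not change $\Nrd(\Delta)$, and it turns $\Div^0_\Lambda$ into $\Lambda^{m-1}\oplus\I$. Given a generating column $\bb$ of $\I$ of length $n$, we can then write
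\begin{equation}\label{eq:coordinates}
\Delta=(\Delta'\mid C\bb),
\end{equation}
where $\Delta'$ consists of the first $m-1$ columns and $C$ is an $m\times n$ matrix.

The standard basis of $\Lambda^{m-1}$, followed by $\bb$, gives a generating column $\bx$ of $M$. A row $(x\mid y)$ is a relation of $\bx$ if and only if $(x\mid y\bb)\in\Lambda^m\Delta$. So the square matrices which annihilate $\bx$ are precisely the
\[ B=(P\Delta'\mid PC+F_0),\qquad F_0\bb=0, \]
where $P$ and $F_0$ have $m+n-1$ rows, and $m$ and $n$ columns respectively. Appending zeros to $\bx$ amounts to appending zeros to $\bb$. By Lemma~\ref{lem:exchange}, the reduced norms of these $B$, for varying $\bb$, generate $\Fitt_\Lambda(M)$.

The matrix $F=(P\mid F_0)$ and the column $\binom{0}{\bb}$ form an Alexander pair. Fix $\chi\ne1$, omit $\rho_\chi$ from the notation, and choose $W$ such that $(W\mid\bb)$ is invertible. Then
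\[ B\begin{pmatrix}1&0&0\\0&\bb&W\end{pmatrix}=(P\Delta\mid PCW+F_0W)=(P\mid F_0W)\begin{pmatrix}\Delta&CW\\0&1\end{pmatrix}. \]
Formula \eqref{eq:w}, with $\diag(1,W)$ in place of $W$, shows that
\[ \det(P\mid F_0W)=w_\chi\bigl(F,\tbinom{0}{\bb}\bigr)\det(W\mid\bb). \]
Moreover, $\det(\bb\mid W)=(-1)^{(n-1)\chi(1)}\det(W\mid\bb)$. Taking determinants, we obtain
\[ (1-e)\Nrd(B)=\Nrd(-1)^{n-1}\,\Nrd(\Delta)\,w\bigl(F,\tbinom{0}{\bb}\bigr). \]
Since $\Nrd(-1)$ is a unit of $I(\Lambda)$, this proves the inclusion $\subseteq$. Conversely, given any Alexander pair $(F_1,\bb)$, we may choose $F=\diag(1_m,F_1)$. Then $w\bigl(F,\binom{0}{\bb}\bigr)=w(F_1,\bb)$, which gives the other inclusion.
\end{proof}

\section{The main conjecture for Jacobians}\label{sec:main}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Equation \eqref{eq:pic} is Lemma~\ref{lem:basic}(a) for $K=\Lambda^m$ and $\Phi=\Delta$. Write $\mathfrak F=\Fitt_\Lambda(J_\infty)$. Proposition~\ref{prop:key} gives $(1-e)\mathfrak F=\theta\A(G)$. It remains to show that
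\[ e\mathfrak F=\kappa(X)a(G)\Z_p\,e\subseteq\mathfrak F, \]
for then $\mathfrak F=(1-e)\mathfrak F\oplus e\mathfrak F$.

We use the notation of \eqref{eq:coordinates}. The group $\I/\I^2$ is the quotient of $\Z_p^n$ by the augmentations of the relations of $\bb$. Every submodule of $\Z_p^n$ can be generated by $n$ elements. So there is an $n\times n$ matrix $F_2$ with $F_2\bb=0$ such that $\epsilon(F_2)$ presents $\I/\I^2$. In particular $\det\epsilon(F_2)$ equals $a(G)$ up to a unit. Let $(\Delta''\mid C'')$ consist of the first $m-1$ rows of $(\Delta'\mid C)$, and put
\[ B=\begin{pmatrix}\Delta''&C''\\0&F_2\end{pmatrix}. \]
This square matrix annihilates $\bx$, so $\Nrd(B)\in\mathfrak F$.

For $\chi\ne1$ the matrix $\rho_\chi(F_2)$ is singular, because it annihilates $\rho_\chi(\bb)\neq0$. On the other hand, $\epsilon(\Delta'')$ is the Laplacian of $X$ without its last row and column. Its determinant is $\kappa(X)$ by the matrix tree theorem. Therefore
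\[ \Nrd(B)=\det\epsilon(B)\,e\in\Z_p^\times\cdot\kappa(X)a(G)\,e. \]
By \eqref{eq:sum}, the divisor $p_m$ is congruent to $-p_1-\dots-p_{m-1}$ modulo $\I\Div^0_\Lambda$. Hence $\epsilon(B)$ is a presentation matrix of $(J_\infty)_G$. Lemma~\ref{lem:basic}(b) with $H=G$ now yields $e\mathfrak F=\Z_p\Nrd(B)$, as required.
\end{proof}

We can now say exactly what is lost in the inclusion \eqref{eq:inclusion}. For $g\in G$ let
\[ M_g=\I/\Lambda(g-1). \]

\begin{corollary}\label{cor:g}
For every $g\in G$ we have $\Nrd(g-1)\Fitt_\Lambda(J_\infty)=\theta\,\Fitt_\Lambda(M_g)$.
\end{corollary}
\begin{proof}
Both $\theta$ and $\Nrd(g-1)$ vanish at the trivial character. So both sides are equal to $\theta\Nrd(g-1)\A(G)$, by Proposition~\ref{prop:key} for the Laplacian and for the $1\times1$ matrix $(g-1)$.
\end{proof}

Next let $G=\langle\sigma_1\rangle\times\dots\times\langle\sigma_r\rangle$ be finite abelian, where $\sigma_l$ has order $n_l$. Put
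\[ \nu_l=\sum_{i=0}^{n_l-1}\sigma_l^i,\qquad D_l=\sum_{i=0}^{n_l-1}i\sigma_l^i,\qquad N_G=\nu_1\cdots\nu_r. \]
Let $Y/X$ be a cover of connected graphs with group $G$, and let $\Jac(Y)$ be its Jacobian with coefficients in $\Z$. Here $\theta=\det\Delta\in\Z[G]$.

\begin{corollary}\label{cor:abelian}
The ideal $\Fitt_{\Z[G]}(\Jac(Y))$ is generated by $\kappa(X)N_G$ together with the elements
\begin{equation}\label{eq:kataoka}
\theta\,\frac{D_l}{n_l}\prod_{l'\ne l}\nu_{l'}\quad(1\le l\le r)\qquad\text{and}\qquad\theta\prod_{l=1}^r\nu_l^{\,i_l}(\sigma_l-1)^{j_l},
\end{equation}
where $i_l\in\{0,1\}$, $j_l\ge0$ and $\sum_l(i_l+j_l)=r-2$.
\end{corollary}
\begin{proof}
Call the Fitting ideal $\mathfrak F$. For every $p$ we have $a(G)\Z_pe=\Z_pN_G$. Theorem~\ref{thm:main} for all primes therefore gives $\mathfrak F=(1-e)\mathfrak F\oplus\Z\,\kappa(X)N_G$. By \cite[Theorem~1.1]{kataoka}, the elements \eqref{eq:kataoka} generate the Fitting ideal of $\Jac(Y)/N_G\Jac(Y)$ over $\Z[G]/(N_G)=(1-e)\Z[G]$. That ideal is $(1-e)\mathfrak F$. Finally, multiplication by $1-e$ fixes the elements \eqref{eq:kataoka}, since $e\theta=0$.
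\end{proof}

\section{Powerful groups}\label{sec:powerful}
Let $q=p$ if $p$ is odd, and $q=4$ if $p=2$. A pro-$p$ group $G$ is \emph{powerful} if $[G,G]\subseteq\overline{G^q}$. It is \emph{uniform} if it is also topologically finitely generated and torsion-free.

In this section $G$ is powerful, $g_1,\dots,g_d$ is a minimal set of topological generators, and $b_i=g_i-1$. By \cite[Theorem~3.6]{dixon}, the $p^j$-th powers in $G$ form an open subgroup $G^{p^j}$. This subgroup is topologically generated by the $g_i^{p^j}$, and $[G^{p^j},G]\subseteq G^{p^{j+1}}$.

Let $\m=p\Lambda+\I$ be the maximal ideal of $\Lambda$. For any $i$ and $j$ we can write $g_ig_j=g_jg_ix^q$ with $x\in G$. Then
\[ b_ib_j-b_jb_i=g_jg_i(1+x+\dots+x^{q-1})(x-1). \]
The sum in the middle is congruent to $q+\binom q2(x-1)$ modulo $\I^2$, and $p$ divides $\binom q2$. Hence
\begin{equation}\label{eq:commutator}
b_ib_j-b_jb_i=\sum_{l=1}^dc_{ijl}\,b_l\qquad\text{with }c_{ijl}\in q\Lambda+\m^2.
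\end{equation}

Fix $\chi\ne1$. Let $p^n$ be the exponent of $G/\ker\chi$, let $\zeta$ be a primitive $p^n$-th root of unity, and put $\Ok=\Z_p[\zeta]$, $\pi=\zeta-1$ and $k=\chi(1)$. Then $\pi$ is a uniformiser of $\Ok$, and $\pi^2$ divides $q$.

\begin{lemma}\label{lem:lattice}
There is a representation $\rho\colon G\to\mathrm{GL}_k(\Ok)$ with character $\chi$ such that $\rho(g)\equiv1\pmod\pi$ for all $g\in G$. For at least one $i$ we have $\pi^{-1}\rho(b_i)\in\mathrm{GL}_k(\Ok)$.
\end{lemma}
\begin{proof}
By Brauer's theorem we may take $\rho=\rho_\chi$ over $\Q_p(\zeta)$. For a tuple $a$ of $d$ non-negative integers write $b^a=b_1^{a_1}\cdots b_d^{a_d}$ and $|a|=\sum_i a_i$. Put
\[ V_j=\sum_{|a|\le j}\Z_p\,p^{j-|a|}\,b^a. \]
We claim that $\m^j\subseteq V_j+\m^{j+1}$. This is clear for $j=0$. For $j\geq 1$, the quotient $\m^j/\m^{j+1}$ is spanned by products of $j$ factors from $\{p,b_1,\dots,b_d\}$. By \eqref{eq:commutator} the $b_i$ commute modulo $p\m+\m^3$. Reordering the factors gives
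\[ \m^j\subseteq\sum_{|a|=j}\Z_p\,b^a+p\,\m^{j-1}+\m^{j+1}, \]
and the claim follows by induction.

Each $\beta_i=\pi^{-1}\rho(b_i)$ has its eigenvalues in $\Ok$, so it is integral over $\Ok$. The $\Ok$-span $\mathcal B$ of the ordered monomials $\beta_1^{a_1}\cdots\beta_d^{a_d}$ is therefore finitely generated. Since $\pi$ divides $p$, we have $\rho(V_j)\subseteq\pi^j\mathcal B$. Repeated use of the claim gives
\[ \rho(\m^j)\subseteq\pi^j\mathcal B+\rho(\m^N)\qquad\text{for all }N\ge j. \]
As $\rho(G)$ is a finite $p$-group, $\rho(\m^N)$ tends to $0$. Since $\pi^j\mathcal B$ is closed, we get $\rho(\m^j)\subseteq\pi^j\mathcal B$ for all $j$. Thus the $\Ok$-algebra generated by $\pi^{-1}\rho(\m)$ lies in $\mathcal B$, and so it stabilises a lattice. In a basis of this lattice we have $\rho(\m)\equiv0\pmod\pi$.

The group $\rho(G^{p^{n-1}})$ is non-trivial and central in $\rho(G)$. By Schur's lemma, some $\rho(g_i)^{p^{n-1}}$ is a scalar different from $1$. All eigenvalues of this $\rho(g_i)$ are primitive $p^n$-th roots of unity, so $\det\beta_i$ is a unit.
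\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:powerful}]
Choose $\rho$ as in Lemma~\ref{lem:lattice}, and number the generators so that $\beta_1=\pi^{-1}\rho(b_1)$ lies in $\mathrm{GL}_k(\Ok)$. Then $\det\rho(b_1)$ generates $\pi^k\Ok$. Let $M=M_{g_1}$. By Corollary~\ref{cor:g} we have to show that the $\chi$-components of $\Fitt_\Lambda(M)$ generate $\pi^{(d-1)k}\Ok$. This is clear if $d=1$, since then $M=0$.

The space $\I/\m\I$ is the Frattini quotient of $G$, so $M/\m M$ has dimension $d-1$ over $\F_p$. Let $B$ be a square matrix which annihilates a generating column of $M$. Its reduction $\bar B$ modulo $\m$ has corank at least $d-1$. The reduction of $\rho(B)$ modulo $\pi$ is $\bar B\otimes1_k$, which has corank at least $(d-1)k$. Hence $\pi^{(d-1)k}$ divides $\det\rho(B)$.

Conversely, the images of $b_2,\dots,b_d$ generate $M$. Since $b_jb_1$ vanishes in $M$, equation \eqref{eq:commutator} shows that this column is annihilated by
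\[ B=b_1\cdot1_{d-1}-(c_{1jl})_{2\le j,l\le d}. \]
We have $\rho(c_{1jl})\equiv0\pmod{\pi^2}$. So $\pi^{-1}\rho(B)$ is congruent to $\diag(\beta_1,\dots,\beta_1)$ modulo $\pi$, and $\det\rho(B)$ generates $\pi^{(d-1)k}\Ok$.
\end{proof}

The same corank argument shows that $\pi^k$ divides the $\chi$-components of $\Fitt_\Lambda(\Z_p)$. As $\Nrd(b_1)\in\Fitt_\Lambda(\Z_p)$, they generate $\pi^k\Ok$, as stated in the introduction.

\section{Uniform groups}\label{sec:uniform}
In this section we prove Theorem~\ref{thm:uniform}. Let $G$ be uniform of dimension $d\geq 1$, so that $d$ is also its minimal number of generators. We keep the notation $q$, $g_i$ and $b_i$. We use that $G/G^q\cong(\Z/q\Z)^d$, that $\Lambda$ has no zero divisors, and that the graded ring of $\F_p\llbracket G\rrbracket$ for the powers of its maximal ideal is a polynomial ring $\F_p[T_1,\dots,T_d]$ in the symbols of the $b_i$ (see \cite[Chapters~4 and~7]{dixon}).

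\subsection{Principal Fitting invariants}
If $d=1$, then $M_{g_1}=0$, and $\Fitt_\Lambda(J_\infty)$ is generated by $\theta/b_1$ by Corollary~\ref{cor:g}. If $d=2$, then $G\cong\Z_p\rtimes\Z_p$ has generators $\sigma$ and $\gamma$ with $\gamma\sigma\gamma^{-1}=\sigma^u$ for some $u\in1+q\Z_p$.

\begin{prop}\label{prop:two}
If $d=2$, then $\Fitt_\Lambda(J_\infty)$ is generated by the element whose $\chi$-component is
\[ \begin{cases}
h(\chi,1)&\text{if }\sigma\notin\ker\chi,\\[2pt]
h(\chi,1)\,\dfrac{\chi(\gamma)-u}{\chi(\gamma)-1}&\text{if }\sigma\in\ker\chi\text{ and }\chi\ne1,\\[2pt]
0&\text{if }\chi=1.
\end{cases} \]
\end{prop}
\begin{proof}
The column $\bb=(\sigma-1,\gamma-1)^t$ has the relation
\[ r=\Bigl(\gamma-\frac{\sigma^u-1}{\sigma-1},\ 1-\sigma^u\Bigr). \]
Let $(x,y)$ be any relation. Reducing modulo the two-sided ideal $\Lambda(\sigma-1)=\Lambda(1-\sigma^u)$, we see that $y$ lies in this ideal. After subtracting a multiple of $r$ we have $y=0$, and then $x=0$. So $r$ generates all relations.

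Thus every Alexander pair with column $\binom{\bb}{0}$ has $F=B\diag(r,1)$ for a square matrix $B$. Its value is $\Nrd(B)\,w(r,\bb)$ up to a power of $\Nrd(-1)$. By Lemma~\ref{lem:fixb}, $w(r,\bb)$ generates $\A(G)$.

If $\sigma\notin\ker\chi$, then $\rho_\chi(\sigma-1)$ is invertible, because its kernel is $G$-stable. In this case \eqref{eq:wada} gives $w_\chi(r,\bb)=\det\rho_\chi(\sigma^u-1)/\det\rho_\chi(\sigma-1)$. This is $1$, since $\sigma^u$ is conjugate to $\sigma$. For the other $\chi\neq1$, it gives $(\chi(\gamma)-u)/(\chi(\gamma)-1)$. As $a(G)=0$, the proposition follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}(a)]
It remains to treat $d\ge3$. Let $\zeta$ have order $p$, and let $\pi=\zeta-1$. For $0\ne\xi\in\F_p^d$ let $\chi_\xi$ be the linear character with $\chi_\xi(g_i)=\zeta^{\xi_i}$. Then $\chi_\xi(b_i)\equiv\xi_i\pi\pmod{\pi^2}$. We claim that for every $w\in\A(G)$ there is a form $f\in\F_p[T_1,\dots,T_d]$ of degree $d-2$, possibly zero, such that
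\begin{equation}\label{eq:form}
\pi^{2-d}\,w_{\chi_\xi}\equiv f(\xi)\pmod\pi\qquad\text{for all }\xi\ne0.
\end{equation}
By \eqref{eq:restriction} for $G/G^p$, the $\chi_\xi$-components of an element of $I(\Lambda)$ are all congruent to each other modulo $\pi$. By Lemma~\ref{lem:fixb} we may therefore assume that $w=w\bigl(F,\binom{\bb}{0}\bigr)$ with $\bb=(b_1,\dots,b_d)^t$.

Let $(x_1,\dots,x_d)$ be a relation of $\bb$. Its image under $\I/\I^2\to G/G^q$ shows that $\epsilon(x_i)\in q\Z_p$. So the image of $x_i$ in $\F_p\llbracket G\rrbracket$ lies in the maximal ideal and defines a linear form $\ell_i$ in the graded ring. We have $\sum_i\ell_iT_i=0$, and $\chi_\xi(x_i)\equiv\pi\,\ell_i(\xi)\pmod{\pi^2}$ because $\pi^2$ divides $q$.

Replace the entries in the first $d$ columns of $F$ by their linear forms, and the remaining entries by their classes in $\Lambda/\m=\F_p$. The resulting matrix $\bar F$, say with $n$ columns, annihilates $(T_1,\dots,T_d,0,\dots,0)^t$. For $i\le d$, the minor $\delta_i=(-1)^{n-i}\det\bar F^{(i)}$ is a form of degree $d-1$, and Cramer's rule gives $T_j\delta_i=T_i\delta_j$. Hence $\delta_i=T_if$ for one form $f$ of degree $d-2$. Now \eqref{eq:form} follows from \eqref{eq:wada}, applied with an index $i$ such that $\xi_i\ne0$.

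By the Chevalley--Warning theorem, a form over $\F_p$ whose degree is positive and smaller than the number of variables has a non-trivial zero. So for every element of $\Fitt_\Lambda(J_\infty)$ there is a $\xi\neq0$ such that its $\chi_\xi$-component is divisible by $h(\chi_\xi,1)\pi^{d-1}$. By Theorem~\ref{thm:powerful}, such an element cannot generate $\Fitt_\Lambda(J_\infty)$.
\end{proof}

\subsection{The commutative formula}
We first deal with the only non-abelian groups in Theorem~\ref{thm:uniform}(b).

\begin{prop}\label{prop:heisenberg}
If $G$ is non-abelian and nilpotent of dimension $3$, then $\A(G)=\Fitt_\Lambda(\Z_p)$.
\end{prop}
\begin{proof}
The centre $Z$ of $G$ is isomorphic to $\Z_p$, and $G/Z\cong\Z_p^2$. Choose the generators so that $g_3$ generates $Z$. Then $g_1g_2=zg_2g_1$ with $z\in Z$, and $z-1=\lambda b_3$ with $\lambda\in\Z_p\llbracket Z\rrbracket$. Put $\bb=(b_1,b_2,b_3)^t$ and
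\[ R=\begin{pmatrix}0&b_3&-b_2\\-b_3&0&b_1\\1-zg_2&g_1-z&-\lambda\end{pmatrix},\qquad\bs=(s_1,s_2,s_3)=(z-g_1,\ 1-zg_2,\ b_3). \]
The identity $g_1g_2=zg_2g_1$ reads $(1-zg_2)b_1+(g_1-z)b_2=\lambda b_3$. It follows that $R\bb=0$ and $\bs R=0$. The entries of $\bs$ generate $\I$ as a right ideal.

The rows of $R$ generate all relations of $\bb$. Indeed, $\Lambda/\Lambda b_3$ is a commutative power series ring in $b_1$ and $b_2$. So the first two entries of a relation form a multiple of $(-b_2,b_1)$ modulo $b_3$. We use the third row of $R$ to make them divisible by $b_3$, and the first two rows to make them zero. Then the last entry is zero too.

Hence the Alexander pairs with column $\binom{\bb}{0}$ are those with $F=(PR\mid Q)$, for arbitrary $P$ and $Q$ of the appropriate sizes. We claim that
\begin{equation}\label{eq:heis}
w\bigl(F,\tbinom{\bb}{0}\bigr)=\Nrd\begin{pmatrix}P&Q\\\bs&0\end{pmatrix}.
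\end{equation}
Both sides vanish at the trivial character. Let $\chi\ne1$, and omit $\rho_\chi$ from the notation. If $b_3\ne0$, put $i=3$. Otherwise $\chi$ is linear and $z=1$, and we choose $i\in\{1,2\}$ with $b_i\ne0$. In each case $b_i$ and $s_i$ are non-zero scalars, and one reads off that deleting the $i$-th row and column of $R$ leaves a matrix of determinant $\det(s_ib_i)$.

Let $c$ be the row with $b_i^{-1}$ in position $i$, and let $c'$ be the column with $s_i^{-1}$ in position $i$, all other entries being zero. Put $R'=R+c'c$. Then $\bs R'=c$. So row operations of determinant one replace the $i$-th row of $R'$ by $s_i^{-1}c$, and therefore $\det R'=1$. Now
\[ \begin{pmatrix}P&Q\\\bs&0\end{pmatrix}\begin{pmatrix}R'&0\\0&1\end{pmatrix}=\begin{pmatrix}1&Pc'\\0&1\end{pmatrix}\begin{pmatrix}PR&Q\\c&0\end{pmatrix}, \]
and \eqref{eq:heis} follows because $c\bb=1$.

The ideal $\Fitt_\Lambda(\Z_p)$ is generated by the $\Nrd(B)$ with $\det\epsilon(B)=0$. So \eqref{eq:heis} and Lemma~\ref{lem:fixb} give $\A(G)\subseteq\Fitt_\Lambda(\Z_p)$. Conversely, let $\det\epsilon(B)=0$. After multiplying $B$ on the left by an invertible matrix over $\Z_p$, we may assume that its last row has entries in $\I$. Then $B=\binom{B'}{\bs Y}$ for some matrix $Y$, and
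\[ \Nrd(B)=\Nrd\begin{pmatrix}1_3&-Y\\0&B'\\\bs&0\end{pmatrix}, \]
which lies in $\A(G)$ by \eqref{eq:heis}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}(b) and (c)]
For the groups of Proposition~\ref{prop:heisenberg} we have $a(G)=0$, so \eqref{eq:commutative} follows from Theorem~\ref{thm:main}. If $G$ is abelian, then $M_{g_1}$ is presented by the Koszul relations between the $b_i$ and the row $(1,0,\dots,0)$. By \cite[Proposition~4.5]{kataoka}, the maximal minors of this matrix generate $b_1\I^{d-2}$. So \eqref{eq:commutative} follows from Corollary~\ref{cor:g}.

Conversely, assume \eqref{eq:commutative}. Comparing components at the trivial character, we find $a(G)=0$. So $G$ has a quotient $G/H\cong\Z_p$. Take any such $H$, and let $\gamma\in G$ lift a topological generator. Write $\Z_p\llbracket G/H\rrbracket=\Z_p\llbracket T\rrbracket$ with $T=\gamma-1$. We have $\Lambda/\Lambda(\gamma-1)\cong\Z_p\llbracket H\rrbracket$, where $H$ acts by translation and $\gamma$ by conjugation. Hence $(M_\gamma)_H\cong H^{\mathrm{ab}}$.

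Apply \eqref{eq:restriction} to Corollary~\ref{cor:g} for $g=\gamma$, and use \eqref{eq:commutative} and Lemma~\ref{lem:basic}(b). The image of $\theta$ is non-zero and can be cancelled, which leaves
\[ \Fitt_{\Z_p\llbracket T\rrbracket}(H^{\mathrm{ab}})=(T^{d-1}). \]
So $\gamma-1$ has characteristic polynomial $T^{d-1}$ on $\Q_p\otimes H^{\mathrm{ab}}$. Since $H$ is torsion-free of dimension $d-1$, it follows that $H$ is abelian and that $\gamma$ acts on it unipotently. In particular, $G$ is nilpotent.

Let $\g$ be the $\Q_p$-Lie algebra of $G$, and $\g'=[\g,\g]$. By the Campbell--Hausdorff formula, a non-zero linear form on $\g/\g'$ defines a homomorphism $G\to\Q_p$ with image isomorphic to $\Z_p$. By what we have just shown, every hyperplane of $\g$ which contains $\g'$ is therefore abelian. Suppose that $[x,y]\ne0$ for some $x,y\in\g$. Then no such hyperplane contains both $x$ and $y$, so they span $\g/\g'$. As $\g$ is nilpotent and non-abelian, they generate $\g$, and $\dim\g/\g'=2$. The hyperplanes $\Q_px+\g'$ and $\Q_py+\g'$ are abelian, so $[x,y]$ is central. Thus $x$, $y$ and $[x,y]$ form a basis of $\g$, and $d=3$. This proves (b).

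If $\Fitt_\Lambda(J_\infty)=\theta\,I(\Lambda)$, then $d=2$ by Theorem~\ref{thm:powerful}. So (c) follows from (b).
\end{proof}

\section{Branched covers}\label{sec:branched}
Let $G$ again be any topologically finitely generated profinite group. In addition to $\alpha$, fix a closed subgroup $G_i\subseteq G$ for each vertex $v_i$. As in \cite{GV}, the branched cover $X_U$ is obtained from the unbranched one by identifying the vertices $(v_i,g)$ and $(v_i,gh)$ for all $h\in G_i$, while keeping all edges. In this section $\Pic_\infty$ and $J_\infty$ refer to these graphs, and it is these graphs that we assume to be connected. We put
\[ \Div=\bigoplus_{i=1}^m\Z_p\llbracket G/G_i\rrbracket\,v_i, \]
and write $\Div^0$ for the submodule of degree zero.

Number the vertices so that $G_i$ has a finite Sylow $p$-subgroup exactly for $i\le r$, and call its order $q_i$. For $i\le r$ let $\varepsilon_i\in\Q_p\llbracket G\rrbracket$ be the idempotent which averages over $G_i$. Then $\nu_i=q_i\varepsilon_i$ lies in $\Lambda$. Let $\Delta_0$ be the upper left $r\times r$ block of $\Delta$, let $\mathcal E=\diag(\varepsilon_1,\dots,\varepsilon_r)$, and put
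\[ \theta^\sharp=\Nrd(1-\mathcal E+\mathcal E\Delta_0). \]
Thus $\theta^\sharp_\chi$ is the determinant of the compression of $\rho_\chi(\Delta_0)$ to the direct sum of the spaces of $G_i$-invariants, $i\le r$. For unbranched covers $\theta^\sharp=\theta$.

\begin{thm}\label{thm:branched}
We have
\[ \Fitt_\Lambda(\Pic_\infty)=\theta^\sharp\,\Fitt_\Lambda\Bigl(\Div\Big/\sum_{i\le r}\Lambda\nu_iv_i\Bigr). \]
If $r<m$, then also
\[ \Fitt_\Lambda(J_\infty)=\theta^\sharp\,\Fitt_\Lambda\Bigl(\Div^0\Big/\sum_{i\le r}\Lambda\nu_i(v_i-v_m)\Bigr). \]
\end{thm}
\begin{proof}
The principal divisors on $X_U$ are generated by the $N_{i,U}\,p_i$, where $N_{i,U}$ is the sum of the elements of $G_iU/U$. For $i\le r$ and small $U$, the element $N_{i,U}$ is a unit multiple of the image of $\nu_i$. For $i>r$, its lifts to $\Lambda$ tend to $0$ as $U$ shrinks. The submodule $\sum_{i\le r}\Lambda\nu_ip_i$ of $\Div$ is closed. It follows that $\Pic_\infty$ and $J_\infty$ are the quotients of $\Div$ and $\Div^0$ by this submodule.

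For the first formula let $L=\Div$ and $\bx=(v_1,\dots,v_m)^t$. For the second let $L=\Div^0$, and let $\bx$ consist of $v_1-v_m,\dots,v_r-v_m$, followed by generators of the degree zero part of $\bigoplus_{i>r}\Z_p\llbracket G/G_i\rrbracket v_i$. In both cases $\bx$ is a generating column of $L$, and
\[ (p_1,\dots,p_r)^t=(\Delta_0\mid C)\,\bx \]
for some matrix $C$ over $\Lambda$. For $i\le r$, the $i$-th entry of a relation of $\bx$ vanishes in $\Z_p\llbracket G/G_i\rrbracket$, so it is annihilated by right multiplication with $\varepsilon_i$. Hence
\[ \Phi=\begin{pmatrix}1-\mathcal E+\mathcal E\Delta_0&\mathcal EC\\0&1\end{pmatrix} \]
fixes every relation of $\bx$. For $i\le r$, it maps $\nu_i$ times the $i$-th standard row to $\nu_i$ times the $i$-th row of $(\Delta_0\mid C)$. Let $K$ be generated by the relations of $\bx$ and these $r$ multiples of standard rows. Then Lemma~\ref{lem:basic}(a) gives the theorem.
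\end{proof}

The modules on the right involve neither the edges nor the voltages, and unramified vertices do not contribute to them. For abelian $G$ the first module is a direct sum of cyclic modules, and multiplying out its Fitting ideal recovers the formulas of \cite{gambheera}. If $G$ is uniform, then $r<m$ as soon as some $G_i$ is non-trivial. So Theorems~\ref{thm:main} and~\ref{thm:branched} together treat the Jacobians of all covers with uniform group, branched or not. We do not treat the Jacobians of branched covers with $r=m$.

\section{Examples}\label{sec:examples}
\begin{example}
Let $p$ be odd, let $r\ge2$, and let $G$ be the kernel of $\mathrm{SL}_r(\Z_p)\to\mathrm{SL}_r(\F_p)$. This group is uniform of dimension $r^2-1$, and its abelianisation is $\mathfrak{sl}_r(\F_p)$. For every unbranched cover with group $G$ we get
\[ \Fitt_\Lambda(J_\infty)=\theta\,\A(G)\oplus\kappa(X)\,p^{r^2-1}\,\Z_p\,e. \]
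Suppose that $\chi$ factors through $\mathrm{SL}_r(\Z/p^{n+1}\Z)$ with $n\ge1$ minimal, and let $\zeta$ have order $p^n$. Then the $\chi$-components generate $h(\chi,1)(\zeta-1)^{(r^2-3)\chi(1)}\Z_p[\zeta]$.
\end{example}

\begin{example}
Let $X$ have one vertex and two loops, whose voltages $\sigma$ and $\tau$ generate $G=(\Z/2\Z)^2$. The cover $Y$ is a cycle of length four with doubled edges. We have $\kappa(X)=1$ and $\theta=4-2\sigma-2\tau$. By Corollary~\ref{cor:abelian}, $\Fitt_{\Z[G]}(\Jac(Y))$ is generated by
\[ (1+\sigma)(1+\tau),\qquad(1-\sigma)(1+\tau),\qquad(1+\sigma)(1-\tau),\qquad4-2\sigma-2\tau. \]
The first generator is the term at the trivial character. It cannot be omitted, since the other three have augmentation zero.
\end{example}

\end{document}
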